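\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EN}{EN$_{\kappa}^{c}$}
\newcommand{\EP}{EP$_{\kappa}$}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Wb}{\bar{W}}
\newcommand{\WID}{\mathring{W}}
\newcommand{\Yb}{\bar{Y}}
\newcommand{\Phib}{\bar{\Phi}}
\newcommand{\grad}{\widehat{\nabla}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Non-Relativistic Limit of the Euler-Nordstr\"om System]
{A Short Proof of the Non-Relativistic Limit of the Euler-Nordstr\"om System
with Cosmological Constant}
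\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Speck's theorem that solutions of the
Euler-Nordstr\"om system with cosmological constant $\kappa^2>0$ converge to
solutions of the Euler-Poisson system as the speed of light $c$ tends to
infinity. We encode the difference between the gravitational field and the
Newtonian field of the same fluid in one complex-valued function. It solves a
half-wave equation with zero data and with a source that is bounded
independently of $c$. One estimate for this function yields both a uniform time
of existence and a rate of convergence. The argument admits $H^N$ data with
$N\geq 3$ instead of $N \geq 4$, and it improves the rate for the fluid
variables from $c^{-1}$ to $c^{-2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Nordstr\"om's theory, gravity is carried by a single scalar potential.
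Coupling this potential to a relativistic perfect fluid produces the
Euler-Nordstr\"om system, which we denote by \EN{} when the speed of light is
$c$ and the cosmological constant is $\kappa^2>0$. Speck proved that the system
is locally well-posed \cite{Sp1}, and then that its solutions converge as
$c\to\infty$ to those of the Euler-Poisson system with cosmological constant,
\EP{} \cite{Sp2}. The limit is singular, since the Klein-Gordon equation for the
potential degenerates into an elliptic equation. The purpose of this article is
to give a simpler proof of the convergence theorem.

We first recall some related work. In \cite{KM}, Klainerman and Majda obtain
uniform estimates for symmetric hyperbolic systems with a large parameter. In
\cite{SW}, Schochet and Weinstein bring the Zakharov system into such a form and
justify its subsonic limit. In \cite{Re}, Rendall establishes the Newtonian
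limit of the Vlasov-Einstein system, and in \cite{CL}, Calogero and Lee do so
for the Vlasov-Nordstr\"om system. In \cite{Ol1,Ol2}, Oliynyk treats the
Euler-Einstein system by means of a non-local symmetric hyperbolic formulation.
For \EN{} itself, the only earlier proof that we know of is the one in
\cite{Sp2}.

Here is an informal version of the result. The precise version is Theorem
\ref{T:Main}, which contains \cite[Theorem 11.2]{Sp2}.\footnote{Numbered
references to \cite{Sp2} are to its arXiv version.}

\begin{maintheorem}
Let $N\geq3$ be an integer and let $\kappa^2>0$. For data that are an $H^N$
perturbation, of any size, of a uniform fluid at rest and that stay away from
vacuum, the \EP{} system and the \EN{} systems with $c$ large have unique
solutions on a common slab $[0,T]\times\RR^3$. As $c\to\infty$, the fluid
variables converge in $H^{N-1}$ at the rate $c^{-2}$. The potentials, less their
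background values, converge in $H^{N+1}$ at the rate $c^{-1}$.
\end{maintheorem}

The theorem in \cite{Sp2} requires $N\geq4$ and gives the rate $c^{-1}$ in both
norms.

The proof rests on one choice of unknown. Let $W$ denote the fluid variables,
let $\varphi$ be the potential less its background value, and set
$\Lambda=(\kappa^2-\Delta)^{1/2}$. Let $U_0[W]$ be the Newtonian potential
generated by $W$, and let $U_1[W]$ be the time derivative that $U_0[W]$ would
have if Newtonian mass were conserved. Both are explicit functionals of $W$ at a
fixed time. We consider
\begin{equation}\label{E:z}
 z=\big(\partial_t\varphi-U_1[W]\big)+ic\Lambda\big(\varphi-U_0[W]\big).
\end{equation}
This function vanishes initially, and a two-line computation shows that
$(\partial_t-ic\Lambda)z$ is bounded in $H^N$ independently of $c$. Since
$e^{ict\Lambda}$ is unitary, $\|z\|_{H^N}\leq Ct$. This bound controls the force
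on the fluid, and so gives a uniform time of existence. Because of the factor
$c$ in \eqref{E:z}, it also says that the potential is Newtonian up to
$O(c^{-1})$.

In \cite{Sp2}, the same two conclusions come from seven coupled a priori
inequalities. Their derivation uses Klein-Gordon estimates for up to three time
derivatives of the potential, bounds for second time derivatives of the fluid, a
smoothing of the data, and a calculus of $c$-dependent function classes. None of
these is needed here. We use no result of \cite{Sp1,Sp2} and no theorem on
singular limits. Apart from standard Sobolev calculus, we quote only Kato's
existence theorems \cite{Ka}, which we apply with $c$ fixed.

Several ingredients have precedents. The subtraction of the instantaneous
Newtonian potential is the device behind Oliynyk's formulation \cite{Ol1}. A
similar subtraction, combined with a conservation law for the source of the fast
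wave equation, appears in \cite{SW}. Our symmetric matrices are, up to conformal
factors, the coefficients of the energy current of \cite[Section 7]{Sp2}, which
comes from Christodoulou's construction \cite{Ch}. Finally, the rate $c^{-2}$ is
obtained by absorbing an oscillatory force into the unknown, a familiar step in
the study of fast limits; see for example \cite{Sc}.

\subsection{Outline of the structure of the paper}
Section \ref{S:Notation} fixes notation, and Section \ref{S:Systems} records the
equations, the hypotheses, and the data. In Section \ref{S:cDependence}, we write
\EN{} as a perturbation of \EP{}. In Section \ref{S:Uniform}, we estimate $z$ and
obtain a uniform time of existence. Section \ref{S:Limit} contains the main
theorem and its proof. Appendix \ref{A:Standard} collects the standard facts that
we use, none of which involves $c$.

\section{Remarks on the Notation}\label{S:Notation}

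We write $\partial_0=\partial_t$, while $\nabla$ and $\dv$ act on $x\in\RR^3$.
Repeated Latin indices are summed over $1,2,3$, and repeated Greek indices over
$0,1,2,3$. The constants $\kappa,G>0$ and the integer $N\geq3$ are fixed. We
equip $H^s=H^s(\RR^3)$ with the norm
\[
 \|f\|_{H^s}=\|\Lambda^sf\|_{L^2},\qquad \Lambda=(\kappa^2-\Delta)^{1/2},
\]
which is equivalent to the usual one because $\kappa>0$. The operator $\Lambda$
preserves real functions, and $\Lambda^{-2}$ is convolution with
$e^{-\kappa|x|}/(4\pi|x|)$. For a time interval $I$, we set
\[
 X^N(I)=C^0(I,H^N)\cap C^1(I,H^{N-1}).
\]
The space $C_b^j$ consists of the functions whose derivatives of order at most
$j$ are bounded and continuous, and $|\cdot|_j$ is its norm. Since
$H^2\subset C_b^0$, we have $X^N([0,T])\subset C_b^1([0,T]\times\RR^3)$.

We always assume that $c\geq c_0$, where $c_0\geq1$ is large. Outside the
appendix, a constant $C$ may depend on $N,\kappa,G$, the equation of state, and
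the data, but never on $c$ or on $t$.

\section{The \texorpdfstring{\EN{} and \EP{}}{EN and EP} Systems and Their
Initial Data}\label{S:Systems}

\subsection{The equations}
The unknowns are the potential $\Phi$ and the array $W=(\eta,p,v)\in\RR^5$ of
entropy per particle, pressure, and Newtonian velocity. The equation of state
prescribes the proper energy density as $c^2\fR_c(\eta,p)$. We abbreviate
\begin{gather*}
 D=\partial_t+v^k\partial_k,\qquad \gamma=(1-|v|^2/c^2)^{-1/2},\qquad
 \beta=c^{-2}\gamma^2v,\\
 h_c=\fR_c+c^{-2}p,\qquad q_c=h_c/\partial_p\fR_c,\qquad
 (P,R_c,Q_c)=e^{4\Phi/c^2}(p,\fR_c,q_c).
\end{gather*}
The \EN{} system \cite[Section 4.1]{Sp2} is
\begin{align}
 &D\eta=0,\label{E:EN1}\\
 &DP+Q_c(\dv v+\beta\cdot Dv)=c^{-2}(4P-3Q_c)D\Phi,\label{E:EN2}\\
 &\gamma^2(R_c+c^{-2}P)\big[Dv+(\beta\cdot Dv)v\big]+\nabla P+\beta DP
   \label{E:EN3}\\
 &\hspace{1.5in}=(3c^{-2}P-R_c)(\nabla\Phi+\beta D\Phi),\notag\\
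 &-c^{-2}\partial_t^2\Phi+\Delta\Phi-\kappa^2\Phi=4\pi G(R_c-3c^{-2}P).
   \label{E:EN4}
\end{align}
Let $\fR_\infty$ be the limiting equation of state. For \emph{any} $W$, we write
$R=\fR_\infty(\eta,p)$ and $q_\infty=R/\partial_p\fR_\infty$. The \EP{} system is
\begin{gather}
 D\eta=0,\qquad Dp+q_\infty\dv v=0,\qquad R\,Dv+\nabla p=-R\nabla\Phi,
   \label{E:EP1}\\
 \Delta\Phi-\kappa^2\Phi=4\pi GR.\label{E:EP2}
\end{gather}
We call a solution of either system \emph{classical} if $W$, $\Phi$, and the
$\partial_\mu\Phi$ belong to $C_b^1([0,T]\times\RR^3)$.

\subsection{The hypotheses}\label{SS:Hypotheses}
Let $\cO\subset\RR^5$ be a bounded convex open set whose closure lies in
$\{\eta>0,\ p>0\}$, and let $\Wb=(\bar\eta,\bar p,0)\in\cO$ be a constant state.
We regard $\fR_c$ and $\fR_\infty$ as functions of $W\in\cO$, and we assume:
\begin{enumerate}
\item[(H1)] $\fR_c,\fR_\infty\in C_b^{N+1}(\cO)$ and
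 $|\fR_c-\fR_\infty|_{N+1}\leq Cc^{-2}$. Moreover, $\fR_\infty$ and
 $\partial_p\fR_\infty$ have positive lower bounds on $\cO$.
\item[(H2)] The fluid datum $\WID$ belongs to $\Wb+H^N$, and its range lies in a
 compact subset of $\cO$.
\end{enumerate}
These hold under the assumptions of \cite[Sections 6.3 and 8]{Sp2}, with $\cO$
the set called $\mathfrak{O}_2$ there. We fix $\delta\in(0,1)$ and a compact
convex set $K\subset\cO$ that contains $\Wb$ and the closed
$\delta$-neighborhood of the range of $\WID$.

\subsection{The initial data}
Let $\bar R=\fR_\infty(\Wb)$ and $m_c=\fR_c(\Wb)-3c^{-2}\bar p$. The constant
potentials that accompany $\Wb$ are determined by
\begin{equation}\label{E:Background}
 \kappa^2\Phib_\infty+4\pi G\bar R=0,\qquad
 \kappa^2\Phib_c+4\pi Gm_c\,e^{4\Phib_c/c^2}=0.
\end{equation}
For large $c$ we have $m_c>0$, so the left side of the second equation is
increasing in $\Phib_c$. Its unique zero lies in $[-4\pi Gm_c/\kappa^2,0]$ and is
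thus bounded in $c$. Subtracting the two equations and using (H1), we get
\begin{equation}\label{E:BackgroundRate}
 |\Phib_c-\Phib_\infty|\leq Cc^{-2}.
\end{equation}
We write $\varphi=\Phi-\Phib_c$, with $c=\infty$ in the case of \EP{}, and we
define
\begin{equation}\label{E:U}
 U_0[W]=-4\pi G\Lambda^{-2}(R-\bar R),\qquad
 U_1[W]=4\pi G\Lambda^{-2}\dv(Rv).
\end{equation}
Since $\Lambda^2$ is injective on tempered distributions, \eqref{E:EP2} is
equivalent for classical solutions to $\varphi=U_0[W]$. Conservation of mass then
gives $\partial_t\varphi=U_1[W]$; see \eqref{E:Mass} below. As in \cite{Sp2}, the
datum for \EP{} is $W(0)=\WID$, and \EN{} is given the matching data
\begin{equation}\label{E:Data}
 W(0)=\WID,\qquad \varphi(0)=U_0[\WID],\qquad \partial_t\varphi(0)=U_1[\WID].
\end{equation}

\section{The Dependence of the Equations on \texorpdfstring{$c$}{c}}
\label{S:cDependence}

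\subsection{The fluid equations}
We substitute $P=e^{4\Phi/c^2}p$, divide \eqref{E:EN2} by $Q_c$, and divide
\eqref{E:EN3} by $e^{4\Phi/c^2}$. The exponentials cancel, and we are left with
\begin{align*}
 q_c^{-1}Dp+\beta\cdot Dv+\dv v&=-3c^{-2}D\varphi,\\
 \beta Dp+\gamma^2h_c(I+v\beta^{\top})Dv+\nabla p
   &=-h_c(\nabla\varphi+\beta D\varphi).
\end{align*}
Together with \eqref{E:EN1}, these equations read
\begin{equation}\label{E:Symmetric}
 A_c^\mu(W)\partial_\mu W=B_c^\mu(W)\partial_\mu\varphi,
\end{equation}
where the columns $B_c^\mu$ are read off from the right-hand sides and, with
$e_k$ the standard basis of $\RR^3$,
\[
 A_c^0=\begin{pmatrix}1&0&0\\0&q_c^{-1}&\beta^{\top}\\
   0&\beta&\gamma^2h_c(I+v\beta^{\top})\end{pmatrix},\qquad
 A_c^k=v^kA_c^0+\begin{pmatrix}0&0&0\\0&0&e_k^{\top}\\0&e_k&0\end{pmatrix}.
\]
These matrices are symmetric because $\beta$ is parallel to $v$. For $c=\infty$
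we have $A_\infty^0=\mathrm{diag}(1,q_\infty^{-1},R,R,R)$, and
\eqref{E:Symmetric} is \eqref{E:EP1}. We set $a_c^k=(A_c^0)^{-1}A_c^k$ and
$b_c^\mu=(A_c^0)^{-1}B_c^\mu$, so that \eqref{E:Symmetric} becomes
\begin{equation}\label{E:Fluid}
 \partial_tW+a_c^k(W)\partial_kW=b_c^\mu(W)\partial_\mu\varphi.
\end{equation}

\begin{lemma}\label{L:Coefficients}
There is a $\theta>0$ such that for $c_0\leq c\leq\infty$, we have
$\theta I\leq A_c^0\leq\theta^{-1}I$ on $\cO$ and
\[
 |A_c^\mu-A_\infty^\mu|_N+|a_c^k-a_\infty^k|_N+|b_c^\mu-b_\infty^\mu|_N
 \leq Cc^{-2}.
\]
\end{lemma}

\begin{proof}
By (H1) and the boundedness of $\cO$, the functions $\gamma^2-1$, $\beta$,
$h_c-\fR_\infty$, and $q_c^{-1}-q_\infty^{-1}$ are $O(c^{-2})$ in $C_b^N(\cO)$.
Hence so are $A_c^\mu-A_\infty^\mu$ and $B_c^\mu-B_\infty^\mu$. The remaining
claims follow because $A_\infty^0$ is uniformly positive definite and inversion
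is smooth on positive definite matrices.
\end{proof}

\begin{remark}
In \cite[(4.3)]{Sp2}, the last $\beta$ of \eqref{E:EN3} is printed as
$c^{-2}\gamma^{-2}v$, whereas the derivation given there produces
$c^{-2}\gamma^2v$. The difference changes $B_c^\mu$ by $O(c^{-4})$ in
$C_b^N(\cO)$. Lemma \ref{L:Coefficients} is unaffected, so our proof covers both
versions.
\end{remark}

We write $\grad f=(0,0,\nabla f)\in\RR^5$, so that
$b_\infty^\mu\partial_\mu\varphi=-\grad\varphi$, and we let
\[
 \cE(W)=\partial_tW+a_\infty^k(W)\partial_kW
 =\big(D\eta,\ Dp+q_\infty\dv v,\ Dv+R^{-1}\nabla p\big)
\]
be the Newtonian Euler operator. Then \eqref{E:Fluid} is equivalent to
\begin{equation}\label{E:r}
 \cE(W)+\grad\varphi=r,\qquad
 r=(a_\infty^k-a_c^k)(W)\partial_kW+(b_c^\mu-b_\infty^\mu)(W)\partial_\mu\varphi.
\end{equation}
Since $D\eta=0$ and $R=q_\infty\partial_p\fR_\infty$, the chain rule gives
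\[
 \partial_tR+\dv(Rv)=\partial_p\fR_\infty\cdot(Dp+q_\infty\dv v)
 =\partial_p\fR_\infty\cdot r_2,
\]
where $r_2$ is the second component of $r$. By \eqref{E:U}, this means that
\begin{equation}\label{E:Mass}
 U_1[W]-\partial_tU_0[W]=4\pi G\Lambda^{-2}(\partial_p\fR_\infty\cdot r_2).
\end{equation}
For \EP{}, we have $r=0$.

\subsection{The field equation}
The right side of \eqref{E:EN4} equals $4\pi GR+c^{-2}s_c(W,\varphi)$, where
\[
 \frac{s_c}{4\pi G}=c^2\big(e^{4(\Phib_c+\varphi)/c^2}-1\big)(\fR_c-3c^{-2}p)
 +c^2(\fR_c-\fR_\infty)-3p.
\]
We subtract from \eqref{E:EN4} the same equation for the constant solution
$(\Wb,\Phib_c)$ and multiply by $-c^2$. The result is
\begin{equation}\label{E:Field}
 \partial_t^2\varphi+c^2\Lambda^2\big(\varphi-U_0[W]\big)=g_c,\qquad
 g_c=s_c(\Wb,0)-s_c(W,\varphi).
\end{equation}
By (H1) and the boundedness of $\Phib_c$, we have for every $a>0$ that
\begin{equation}\label{E:g}
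 g_c(\Wb,0)=0,\qquad
 g_c \text{ is bounded in } C_b^N\big(\cO\times(-a,a)\big)
 \text{ uniformly in } c\geq c_0.
\end{equation}

\section{Uniform-in-\texorpdfstring{$c$}{c} Local Existence for
\texorpdfstring{\EN{}}{EN}}\label{S:Uniform}

\subsection{Local existence for fixed \texorpdfstring{$c$}{c}}\label{SS:Fixed}
With $\Psi_\mu=\partial_\mu\varphi$, the \EN{} system becomes
\begin{equation}\label{E:FirstOrder}
\begin{gathered}
 A_c^\mu(W)\partial_\mu W=B_c^\mu(W)\Psi_\mu,\qquad
 \partial_t\varphi=\Psi_0,\qquad \partial_t\Psi_k-\partial_k\Psi_0=0,\\
 c^{-2}\partial_t\Psi_0-\partial_k\Psi_k
 =-\kappa^2\varphi-4\pi G(R-\bar R)+c^{-2}g_c.
\end{gathered}
\end{equation}
Conversely, \eqref{E:FirstOrder} propagates the relations
$\Psi_k=\partial_k\varphi$. This is a symmetric hyperbolic system for
$Y=(W,\varphi,\Psi)\in\cO\times\RR^5$ with $C^N$ coefficients, and its right side
vanishes at $\Yb=(\Wb,0,0)$. The data \eqref{E:Data} lie in $\Yb+H^N$ by Lemma
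\ref{L:Moser}. Proposition \ref{P:Local} therefore provides a unique classical
solution with $Y-\Yb\in X^N([0,T_c))$. If $T_c<\infty$, then either $Y-\Yb$ is
unbounded in $H^N$, or $W$ leaves $K$.

\subsection{The uniform existence theorem}

\begin{theorem}[Uniform Time of Existence]\label{T:Uniform}
Assume \textup{(H1)} and \textup{(H2)}. There are $T,c_0,C>0$ such that for
$c\geq c_0$, the \EN{} system with data \eqref{E:Data} has a unique classical
solution on $[0,T]\times\RR^3$. The functions $W-\Wb$, $\varphi$, and
$\partial_\mu\varphi$ belong to $X^N([0,T])$, the range of $W$ lies in $K$, and
on $[0,T]$,
\begin{gather}
 \|W-\Wb\|_{H^N}+\|\partial_tW\|_{H^{N-1}}+\|\varphi\|_{H^{N+1}}
 +\|\partial_t\varphi\|_{H^N}+\|g_c\|_{H^N}\leq C,\label{E:Bounds}\\
 \|r\|_{H^{N-1}}\leq Cc^{-2},\qquad
 \|\varphi-U_0[W]\|_{H^{N+1}}\leq c^{-1}.\label{E:Small}
\end{gather}
\end{theorem}

\begin{proof}
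Define $z$ by \eqref{E:z}. Then $z\in X^N([0,T_c))$, and $z(0)=0$ by
\eqref{E:Data}. Let $C_0=C_0(\theta,N,\kappa)\geq1$ be the constant of Lemma
\ref{L:Energy}, and set $M=C_0\|\WID-\Wb\|_{H^N}$. Our induction hypotheses are
\begin{equation}\label{E:Induction}
 \|W-\WID\|_{L^\infty}\leq\delta,\qquad \|W-\Wb\|_{H^N}\leq M+1,\qquad
 \|z\|_{H^N}\leq1.
\end{equation}
They hold strictly at $t=0$. Lemma \ref{L:Technical} below shows that if they
hold on $[0,\tau]$, with $\tau\leq1$ and $\tau<T_c$, then so do \eqref{E:Bounds},
\eqref{E:Small}, and
\begin{equation}\label{E:Improved}
 \|W-\WID\|_{L^\infty}\leq C_1t,\qquad \|W-\Wb\|_{H^N}\leq M+C_1t,\qquad
 \|z\|_{H^N}\leq C_1t,
\end{equation}
with $C_1\geq1$ independent of $c$ and $\tau$. Set $T=\delta/(2C_1)$. For
$t\leq T$, \eqref{E:Improved} is strictly stronger than \eqref{E:Induction}. By
continuity, \eqref{E:Induction} holds on all of $[0,T]\cap[0,T_c)$. On this
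interval $W$ stays in $K$, and $Y-\Yb$ is bounded in $H^N$ by \eqref{E:Bounds}.
Hence $T_c>T$.
\end{proof}

\subsection{The technical lemma}

\begin{lemma}\label{L:Technical}
If \eqref{E:Induction} holds on $[0,\tau]$, where $\tau\leq1$ and $\tau<T_c$,
then \eqref{E:Bounds}, \eqref{E:Small}, and \eqref{E:Improved} hold there, with
constants independent of $c$ and $\tau$.
\end{lemma}

\begin{proof}
We write $U_j=U_j[W]$, and we estimate products and compositions by Lemma
\ref{L:Moser}. This is allowed because $W$ takes values in $K$.

\emph{Step 1: the bounds \eqref{E:Bounds} and \eqref{E:Small}.}
By \eqref{E:U}, we have $\|U_0\|_{H^{N+2}}+\|U_1\|_{H^{N+1}}\leq C$. Taking the
real and imaginary parts of $z$, we find
\[
 \|\partial_t\varphi-U_1\|_{H^N}^2+c^2\|\varphi-U_0\|_{H^{N+1}}^2
 =\|z\|_{H^N}^2\leq1.
\]
This gives the second bound in \eqref{E:Small}, as well as
$\|\varphi\|_{H^{N+1}}+\|\partial_t\varphi\|_{H^N}\leq C$. In particular
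$|\varphi|\leq C$, so $\|g_c\|_{H^N}\leq C$ by \eqref{E:g}. By Lemma
\ref{L:Coefficients}, the right side of \eqref{E:Fluid} is bounded in $H^N$, and
hence $\|\partial_tW\|_{H^{N-1}}\leq C$. The same lemma and \eqref{E:r} give
$\|r\|_{H^{N-1}}\leq Cc^{-2}$.

\emph{Step 2: the fluid.}
Since $N-1\geq2$, we have $\|\partial_tW\|_{L^\infty}\leq C$, which gives the
first bound in \eqref{E:Improved}. Lemma \ref{L:Energy} with $s=N$, applied to
\eqref{E:Fluid}, gives
\[
 \|W(t)-\Wb\|_{H^N}\leq e^{Ct}(M+Ct).
\]
As $t\leq1$, this implies the second bound.

\emph{Step 3: the field.}
We differentiate \eqref{E:z} and use \eqref{E:Field}, \eqref{E:U}, and
\eqref{E:Mass}:
\begin{align*}
 (\partial_t-ic\Lambda)z
 &=\big[\partial_t^2\varphi+c^2\Lambda^2(\varphi-U_0)\big]-\partial_tU_1
   +ic\Lambda(U_1-\partial_tU_0)\\
 &=g_c-4\pi G\Lambda^{-2}\dv\partial_t(Rv)
   +4\pi iG\,c\,\Lambda^{-1}(\partial_p\fR_\infty\cdot r_2).
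\end{align*}
The operators $\Lambda^{-2}\dv$ and $\Lambda^{-1}$ map $H^{N-1}$ to $H^N$. By
Step 1, it follows that
\[
 \|(\partial_t-ic\Lambda)z\|_{H^N}
 \leq C\big(\|g_c\|_{H^N}+\|\partial_tW\|_{H^{N-1}}+c\|r\|_{H^{N-1}}\big)\leq C.
\]
Since $z(0)=0$ and $e^{ict\Lambda}$ is unitary on $H^N$, Duhamel's formula yields
$\|z(t)\|_{H^N}\leq Ct$.
\end{proof}

\begin{remark}\label{R:Regularity}
For $N\geq4$, the further regularity recorded in \cite[Theorem 10.2]{Sp2} is read
off from the equations. Solving \eqref{E:FirstOrder} for $\partial_tY$ and
differentiating in $t$, we get $Y-\Yb\in C^2([0,T],H^{N-2})$, and so
$Y\in C_b^2$. The variable $P$ has the same regularity as $p$. Moreover,
\eqref{E:Field} and \eqref{E:Small} give
$\|\partial_t^2\varphi\|_{H^{N-1}}\leq Cc$. Since $b_c^0=O(c^{-2})$, the time
derivative of \eqref{E:Fluid} then gives $\|\partial_t^2W\|_{H^{N-2}}\leq C$. We
do not use these facts.
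\end{remark}

\section{The Non-Relativistic Limit}\label{S:Limit}

\subsection{Local existence for \texorpdfstring{\EP{}}{EP}}

\begin{theorem}[Local Existence for \EP{}]\label{T:EP}
Assume \textup{(H1)} and \textup{(H2)}. For some $T_\infty>0$, the \EP{} system
has a unique classical solution $(W_\infty,\Phi_\infty)$ on
$[0,T_\infty]\times\RR^3$ with $W_\infty(0)=\WID$. The range of $W_\infty$ lies in
$K$, and $W_\infty-\Wb$, $\varphi_\infty$, and $\partial_\mu\varphi_\infty$ belong
to $X^N([0,T_\infty])$.
\end{theorem}

\begin{proof}
After we substitute $\varphi=U_0[W]$, the system reads
\[
 A_\infty^\mu(W)\partial_\mu W=\big(0,\ 0,\ GR\;\mathcal{K}*(R-\bar R)\big),
 \qquad \mathcal{K}=\nabla\big(e^{-\kappa|x|}/|x|\big).
\]
Since $(1+|x|^2)\mathcal{K}\in L^1$, Proposition \ref{P:Local} applies. By
continuity, $W_\infty$ stays in $K$ for a short time. The regularity of the
potential follows from $\varphi_\infty=U_0[W_\infty]$ and
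$\partial_t\varphi_\infty=U_1[W_\infty]$.
\end{proof}

For $N\geq4$, differentiating these equations in $t$ gives the same additional
regularity as in Remark \ref{R:Regularity}.

\subsection{Statement and proof of the main theorem}

\begin{theorem}[The Non-Relativistic Limit of \EN{}]\label{T:Main}
Let $N\geq3$ and $\kappa>0$, and assume \textup{(H1)} and \textup{(H2)}. There are
$T,c_0,C>0$ with the following property. The \EP{} system with datum $\WID$, and
for each $c\geq c_0$ the \EN{} system with data \eqref{E:Data}, have unique
classical solutions $(W_\infty,\Phi_\infty)$ and $(W_c,\Phi_c)$ on
$[0,T]\times\RR^3$, and
\begin{align}
 \sup_{0\leq t\leq T}\|W_c-W_\infty\|_{H^{N-1}}&\leq Cc^{-2},\label{E:Main1}\\
 \sup_{0\leq t\leq T}
 \|(\Phi_c-\Phib_c)-(\Phi_\infty-\Phib_\infty)\|_{H^{N+1}}&\leq Cc^{-1},
 \label{E:Main2}\\
 |\Phib_c-\Phib_\infty|&\leq Cc^{-2}.\label{E:Main3}
\end{align}
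One may take for $T$ the smaller of the times in Theorems \ref{T:Uniform} and
\ref{T:EP}.
\end{theorem}

\begin{proof}
Only \eqref{E:Main1} and \eqref{E:Main2} remain to be proved, since
\eqref{E:Main3} is \eqref{E:BackgroundRate}. We write $W=W_c$ and
$\varphi=\Phi_c-\Phib_c$. By \eqref{E:Field}, we have
$\varphi-U_0[W]=c^{-2}\Lambda^{-2}(g_c-\partial_t^2\varphi)$. Inserting this into
\eqref{E:r}, we obtain
\begin{equation}\label{E:Almost}
 \cE(W)+\grad U_0[W]=\partial_t\xi+r-c^{-2}\grad\Lambda^{-2}g_c,\qquad
 \xi=c^{-2}\grad\Lambda^{-2}\partial_t\varphi,
\end{equation}
and $\|\xi\|_{H^{N+1}}\leq Cc^{-2}$ by \eqref{E:Bounds}. The left side of
\eqref{E:Almost} vanishes when $W$ is replaced by $W_\infty$. Therefore
$u=W-W_\infty-\xi$ satisfies
\begin{align*}
 \partial_tu+a_\infty^k(W_\infty)\partial_ku
 ={}&r-c^{-2}\grad\Lambda^{-2}g_c-a_\infty^k(W_\infty)\partial_k\xi\\
 &-\big[a_\infty^k(W)-a_\infty^k(W_\infty)\big]\partial_kW
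  -\grad\big(U_0[W]-U_0[W_\infty]\big).
\end{align*}
By \eqref{E:Bounds} and \eqref{E:Small}, the three terms on the first line of the
right side are $O(c^{-2})$ in $H^{N-1}$. Lemma \ref{L:Moser} with $s=N-1$ gives
\begin{equation}\label{E:Lipschitz}
 \|a_\infty^k(W)-a_\infty^k(W_\infty)\|_{H^{N-1}}
 +\|U_0[W]-U_0[W_\infty]\|_{H^{N+1}}\leq C\|W-W_\infty\|_{H^{N-1}}.
\end{equation}
Since $\partial_kW$ is bounded in the algebra $H^{N-1}$, the whole right side is
at most $C(\|u\|_{H^{N-1}}+c^{-2})$ in $H^{N-1}$. Also $u(0)=-\xi(0)$. Lemma
\ref{L:Energy} with $s=N-1$ now yields
\[
 \|u(t)\|_{H^{N-1}}\leq Cc^{-2}+C\int_0^t\|u(t')\|_{H^{N-1}}\,dt'.
\]
By Gronwall's inequality, $\|u\|_{H^{N-1}}\leq Cc^{-2}$, and \eqref{E:Main1}
follows. Finally,
\[
 \varphi-\varphi_\infty=\big(\varphi-U_0[W]\big)+\big(U_0[W]-U_0[W_\infty]\big),
\]
so \eqref{E:Main2} follows from \eqref{E:Small}, \eqref{E:Lipschitz}, and
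\eqref{E:Main1}.
\end{proof}

\begin{remark}
By Sobolev embedding, $W_c\to W_\infty$ and $\Phi_c\to\Phi_\infty$ uniformly on
$[0,T]\times\RR^3$. Interpolating between \eqref{E:Main1} and \eqref{E:Bounds}
shows that $W_c-W_\infty\to0$ in $C^0([0,T],H^{N'})$ for every $N'<N$.
\end{remark}

\appendix

\section{Standard Facts About Symmetric Hyperbolic Systems}\label{A:Standard}

In this appendix, $\Omega\subset\RR^n$ is open and convex, $K\subset\Omega$ is
compact and convex, and $\Yb\in K$ is a constant. The first lemma is the usual
Sobolev-Moser calculus; see \cite[Chapter 2]{Ma}. Its third inequality follows
from the second by writing $F(Y)-F(Y')$ as an integral of $F'$ along the segment
from $Y'$ to $Y$.

\begin{lemma}\label{L:Moser}
Let $s\geq2$ be an integer, so that $H^s$ is an algebra. Let $Y,Y'$ take values
in $K$, with $\|Y-\Yb\|_{H^s},\|Y'-\Yb\|_{H^s}\leq L$. For functions $F$ on
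$\Omega$, and with $C=C(s,\kappa,L,K,\Omega)$,
\begin{gather*}
 \|F(Y)-F(\Yb)\|_{H^s}\leq C|F|_s,\qquad
 \|F(Y)f\|_{H^s}\leq C|F|_s\|f\|_{H^s},\\
 \|F(Y)-F(Y')\|_{H^s}\leq C|F|_{s+1}\|Y-Y'\|_{H^s}.
\end{gather*}
\end{lemma}

\begin{lemma}\label{L:Energy}
Let $A^\mu$ be symmetric matrices on $\Omega$ with $|A^\mu|_N\leq L$ and
$\theta I\leq A^0\leq\theta^{-1}I$, and set $a^k=(A^0)^{-1}A^k$. Let
$Y\in\Yb+X^N([0,\tau])$ take values in $K$ and satisfy
$\|Y-\Yb\|_{H^N}+\|\partial_tY\|_{H^{N-1}}\leq L$. Let $0\leq s\leq N$ be an
integer. If $u\in C^0([0,\tau],H^s)$ solves $\partial_tu+a^k(Y)\partial_ku=f$ with
$f\in L^1([0,\tau],H^s)$, then
\[
 \|u(t)\|_{H^s}\leq C_0e^{Ct}
 \Big(\|u(0)\|_{H^s}+\int_0^t\|f(t')\|_{H^s}\,dt'\Big).
\]
Here $C_0\geq1$ depends only on $\theta,N,\kappa$, while $C$ may also depend on
$L,K,\Omega$.
\end{lemma}

\begin{proof}
For $|\alpha|\leq s$, the function $u_\alpha=\partial_x^\alpha u$ solves the same
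equation with right side
$f_\alpha=\partial_x^\alpha f-[\partial_x^\alpha,a^k(Y)]\partial_ku$. Each term of
the commutator is the product of a derivative of $a^k(Y)$ lying in $H^j$ and a
derivative of $u$ lying in $H^l$, where $j,l\geq0$ and $j+l\geq N-1\geq2$. Such
products lie in $L^2$, so the commutator has $L^2$ norm at most $C\|u\|_{H^s}$.
By symmetry and integration by parts,
\[
 \frac{d}{dt}\int u_\alpha\cdot A^0u_\alpha\,dx
 =\int u_\alpha\cdot\partial_\mu\big(A^\mu(Y)\big)u_\alpha\,dx
 +2\int u_\alpha\cdot A^0f_\alpha\,dx.
\]
The coefficients are Lipschitz, so Friedrichs' mollifier lemma justifies this
identity, integrated in time, for $u_\alpha\in C^0([0,\tau],L^2)$. We sum over
$\alpha$ and apply Gronwall's inequality. The constant $C_0$ comes from comparing
$\sum_\alpha\int u_\alpha\cdot A^0u_\alpha\,dx$ with $\|u\|_{H^s}^2$.
\end{proof}

We quote the following special cases of \cite[Theorems I and II]{Ka}.

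\begin{theorem}[Kato]\label{T:Kato}
Consider $A^\mu\partial_\mu u=F$ on $\RR^3$, where the $A^\mu$ are symmetric and
$A^0$ is uniformly positive definite. Let $\bar A^\mu$ be constant matrices, and
let $N\geq3$.
\begin{enumerate}
\item[(a)] Suppose that $A^\mu-\bar A^\mu$ and $F$ are given functions of
 $t\in[0,\tau]$ that are bounded in $H^N$ and Lipschitz as maps into $H^{N-1}$.
 Then every datum in $H^N$ has a solution in $X^N([0,\tau])$.
\item[(b)] Suppose that $A^\mu-\bar A^\mu$ and $F$ are operators, possibly
 non-local, acting on $u$ in an open ball of $H^N$. Suppose that on this ball they
 are bounded in $H^N$, and Lipschitz both in the $L^2$ norm and in the $H^{N-1}$
 norm. Then every datum in the ball has a solution in $X^N([0,\tau])$ for some
 $\tau>0$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{P:Local}
Consider the system
\[
 A^\mu(Y)\partial_\mu Y=F[Y],\qquad
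 F[Y]=f(Y)+b(Y)\big(\mathcal{K}*\rho(Y)\big),
\]
where $A^\mu,f,b,\rho\in C^N(\Omega)$, the $A^\mu$ are symmetric, $A^0$ is
positive definite, $f$ and $\rho$ vanish at $\Yb$, and
$(1+|x|^2)\mathcal{K}\in L^1$. Let $Y(0)\in\Yb+H^N$ have range in a compact subset
of $\Omega$. Then there is a solution $Y\in\Yb+X^N([0,T^*))$, with
$0<T^*\leq\infty$, that has the following properties.
\begin{enumerate}
\item[(i)] Every $C_b^1$ solution with the same datum agrees with $Y$ on their
 common interval of existence.
\item[(ii)] If $T^*<\infty$, then $Y-\Yb$ is unbounded in $H^N$, or $Y$ leaves
 every compact subset of $\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{L:Moser} and Young's inequality, Theorem \ref{T:Kato}(b) applies on
a small ball around $Y(0)-\Yb$. This gives a local solution $Y$.

For (i), let $Y'$ be a $C_b^1$ solution. It suffices to prove agreement for a
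short time and then restart, so we may assume that $Y$ and $Y'$ take values in
one compact convex subset of $\Omega$. The weight $w=(1+|x|^2)^{-1}\in L^2$
satisfies $|\nabla w|\leq w$ and $w(x)\leq2(1+|x-y|^2)w(y)$. The function
$u=w(Y-Y')$ solves
\[
 A^\mu(Y)\partial_\mu u=w\big(F[Y]-F[Y']\big)
 -w\big(A^\mu(Y)-A^\mu(Y')\big)\partial_\mu Y'+(\partial_kw)A^k(Y)(Y-Y').
\]
By the two properties of $w$ and Young's inequality, the right side has $L^2$
norm at most $C\|u\|_{L^2}$. Lemma \ref{L:Energy} with $s=0$ and Gronwall's
inequality give $u=0$.

For (ii), let $T^*$ be maximal and finite, and suppose that $Y-\Yb$ is bounded in
$H^N$ and that $Y$ stays in a compact subset of $\Omega$. The equation shows that
$Y-\Yb$ is Lipschitz in $t$ as a map into $H^{N-1}$. It therefore extends to
$[0,T^*]$, with the same bounds. Theorem \ref{T:Kato}(a), with $A^\mu(Y)$ and
$F[Y]$ regarded as given, produces a solution in $X^N([0,T^*])$. This solution
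equals $Y-\Yb$ by Lemma \ref{L:Energy} with $s=0$. Theorem \ref{T:Kato}(b) then
continues $Y$ beyond $T^*$, a contradiction.
\end{proof}

\end{document}
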